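\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Gb}{\bar{\Gamma}}
\newcommand{\Gh}{\hat{\Gamma}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\bb}{\mathsf{b}}

\title{Monomial Bases for the Virasoro Minimal Models\\ of Prime Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct explicit bases, consisting of monomials in the Virasoro generators, for all irreducible modules of the $(p,p')$ minimal model, where $p$ is an odd prime and $p'\geq 2$ is any integer prime to $p$. The modes $L(-n)$ with $n\not\equiv 0,\pm r \pmod p$ occur freely, and the other modes obey one three-term inequality. Monomial bases were previously known for the $(2,2k+1)$ series and for the Ising model. Our proof uses reduction modulo $p$. It also gives monomial bases of the admissible $\slh$--modules of denominator $p$.
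\end{abstract}

\section{Introduction}

The modulus $5$ governs one of the best known entries of Ramanujan's ``Lost Notebook'',
\begin{equation}\label{ram}
1-5\sum_{n\geq 1}\left(\frac n5\right)\frac{nq^n}{1-q^n}=\frac{(q;q)^5_\infty}{(q^5;q^5)_\infty},
\end{equation}
where $(a;q)_\infty=\prod_{n\geq0}(1-aq^n)$. Milas \cite{M} derived (\ref{ram}) from the Virasoro algebra by computing the Wronskian of the two Lee--Yang characters. Up to powers of $q$, these are the Rogers--Ramanujan products
\begin{equation}\label{rr}
\prod_{n\equiv\pm2 \bmod 5}\frac1{1-q^n}\qquad\mbox{and}\qquad\prod_{n\equiv\pm1\bmod 5}\frac1{1-q^n}.
\end{equation}
In that proof the residue classes come from a character formula, and they are not visible in the modules themselves. This reflects a basic gap, pointed out in the introduction of \cite{M}: the minimal models lack explicit constructions.

For affine Lie algebras, such constructions go back to Lepowsky and Wilson \cite{LW}. One selects, by combinatorial conditions, a set of Poincar\'e--Birkhoff--Witt (PBW) monomials that forms a basis of the irreducible module. Meurman and Primc \cite{MP} did this for all standard $\slh$--modules in the homogeneous picture. For the Virasoro algebra, Feigin and Frenkel \cite{FFr} treated the $(2,2k+1)$ models (see also \cite{FNO}, \cite{S2}) and raised the question of the remaining ones. As far as we know, the only other model for which a PBW basis has been found is the Ising model $(3,4)$. This is due to Andrews, van Ekeren and Heluani \cite{AEH} for the vacuum module, and to Salazar \cite{S1} for the other two modules. There are also bases of a different kind, which use the modes of intertwining operators \cite{FJMMT}, \cite{JM}.

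In this paper we solve the problem whenever one of the two parameters is an odd prime. Let $p$ be an odd prime and let $p'\geq2$ be prime to $p$; either of them may be the larger. For $1\leq r\leq p-1$ and $1\leq s\leq p'-1$ put
\begin{equation}\label{ch}
c_{p,p'}=1-\frac{6(p-p')^2}{pp'},\qquad \Delta_{r,s}=\frac{(p'r-ps)^2-(p-p')^2}{4pp'}.
\end{equation}

\begin{theorem}\label{main}
The irreducible Virasoro module $L(c_{p,p'},\Delta_{r,s})$, with highest weight vector $v$, has a basis consisting of the vectors
$$\cdots L(-3)^{m_3}L(-2)^{m_2}L(-1)^{m_1}v$$
such that
\begin{equation}\label{init}
m_r\leq s-1,\qquad m_{p-r}\leq p'-s-1,
\end{equation}
and, for every $j\geq1$ and all four choices of signs,
\begin{equation}\label{diff}
m_{pj}+m_{pj\pm r}+m_{pj\pm(p-r)}\leq p'-2 .
\end{equation}
\end{theorem}

No condition is imposed on $m_n$ for $n\not\equiv0,\pm r\pmod p$. The theorem covers all modules of the series $(3,p')$, $(5,p')$, $(7,p')$, and so on, and hence infinitely many unitary models. Together with the $(2,2k+1)$ case, it provides monomial bases for every minimal model having a prime parameter. Models in which both parameters are composite, of which $(4,9)$ is the first, are not covered. For $p'=2$ the theorem gives bases that realize the \emph{product} sides of the Rogers--Ramanujan--Gordon identities of prime modulus.

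Here is the idea of the proof. The central charge has a $p$-adic pole, so the minimal model is close to a classical limit. The operators $pL(-n)$ commute modulo $p$, and the maximal submodule of a Verma module becomes an ideal in a commutative ring. We study the terms of \emph{lowest} degree in this ideal, whereas the usual PBW filtration retains those of highest degree. Sections 2 and 3 contain notation and a first example. Sections 4 and 5 set up the reduction modulo $p$. In Section 6 we determine the lowest terms for admissible $\slh$--modules, and in Section 7 we transfer the result to the Virasoro algebra.

The shape of (\ref{init})--(\ref{diff}) is due to Meurman and Primc. We use their theorem to count monomials, and our leading term argument is a version of the one in \cite{MP} and \cite{FKLMM}. The relation between $\slh$ and Virasoro characters is classical \cite{KW}, \cite{MuP}. The transfer uses the inverse Hamiltonian reduction of Semikhatov and Adamovi\'c \cite{Ad}. Our splitting of the generators into a free part and a smaller algebra is analogous to the Kac--Weisfeiler theorem \cite{WK}, and it was suggested by the notion of $p$-curvature for projective connections \cite{Mo}. Neither of these two theories is used in the proof.

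\section{The Virasoro algebra and minimal models}

The Virasoro algebra has the relations
$$[L(m),L(n)]=(m-n)L(m+n)+\frac{m^3-m}{12}\delta_{m+n,0}\,C.$$
We write $M(c,\Delta)$ for its Verma modules and $L(c,\Delta)$ for their irreducible quotients. The integers $p$, $p'$ and $s$ are as in the introduction. Each $L(c_{p,p'},\Delta_{r,s})$ is a module for the simple vertex operator algebra $L(c_{p,p'},0)$ \cite{W}. Put
\begin{align*}
\Theta(\xi,\eta)&=\sum_{j\in\mathbb Z}\left((\xi\eta)^{p'j^2-sj}\eta^{p'j}-(\xi\eta)^{p'j^2+sj}\eta^{p'j+s}\right),\\
\chi(\xi,\eta)&=\frac{\Theta(\xi,\eta)}{\prod_{j\geq1}(1-\xi^j\eta^{j-1})(1-\xi^j\eta^j)(1-\xi^{j-1}\eta^j)}.
\end{align*}
The character formula for minimal models \cite{FFu}, \cite{RC} reads
\begin{equation}\label{rc}
{\rm tr}_{L(c_{p,p'},\Delta_{r,s})}\,q^{L(0)-\Delta_{r,s}}=\frac{\Theta(q^{p-r},q^r)}{(q;q)_\infty}.
\end{equation}

Consider commuting variables $A_j,B_j$ $(j\geq1)$ and $C_j$ $(j\geq0)$, of respective weights $\xi^j\eta^{j-1}$, $\xi^j\eta^j$ and $\xi^j\eta^{j+1}$. By a \emph{triangle} we mean one of the sets
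\begin{equation}\label{tri}
\{A_j,B_j,A_{j+1}\},\quad\{C_{j-1},B_j,C_j\},\quad\{B_j,C_j,A_{j+1}\},\quad\{C_{j-1},A_j,B_j\},
\end{equation}
where $j\geq1$. Call a monomial \emph{standard} if its degree in $C_0$ is at most $s-1$, its degree in $A_1$ is at most $p'-s-1$, and its total degree in each triangle is at most $p'-2$.

\begin{theorem}[\cite{MP}; see also \cite{FKLMM}]\label{mp}
The sum of the weights of all standard monomials is $\chi(\xi,\eta)$.
\end{theorem}

Indeed, Meurman and Primc prove that these monomials, with $A_j=e(-j)$, $B_j=h(-j)$ and $C_j=f(-j)$, give a basis of the standard $\slh$--module of highest weight $(p'-s-1)\Lambda_0+(s-1)\Lambda_1$. The series $\chi(e^{-\alpha_0},e^{-\alpha_1})$ is the Weyl--Kac character of that module, normalized to begin with $1$.

\begin{lemma}\label{count}
The generating function $\sum q^{\sum nm_n}$ of the monomials in Theorem \ref{main} is equal to (\ref{rc}).
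\end{lemma}
\begin{proof}
The classes $0,r,-r$ are distinct modulo $p$. Under the correspondence
\begin{equation}\label{corr}
A_j\leftrightarrow L(-(pj-r)),\qquad B_j\leftrightarrow L(-pj),\qquad C_j\leftrightarrow L(-(pj+r)),
\end{equation}
conditions (\ref{init})--(\ref{diff}) define the standard monomials. The generating function is therefore $\chi(q^{p-r},q^r)\prod_{n\not\equiv0,\pm r}(1-q^n)^{-1}$, which is (\ref{rc}).
\end{proof}

It remains to prove that the monomials in Theorem \ref{main} span the module.

\section{The Lee--Yang case}

This section illustrates the mechanism and is not used later. Take $p=5$, $p'=2$, so that $c=-22/5$. The vacuum module has the null vector
$$\Big(L(-2)^2-\frac35L(-4)\Big){\bf 1}.$$
In terms of $X_n=5L(-n)$, this vector is proportional to $X_2^2-3X_4$. Both terms survive modulo $5$. The term of highest degree, $X_2^2$, is the first monomial excluded by the difference condition in the Rogers--Ramanujan identity. The term of lowest degree, $X_4$, is the first one excluded by the congruence condition. Theorem \ref{main} shows that the second pattern persists.

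\begin{corollary}
The ordered monomials in the $L(-n)$ with $n\not\equiv0,\pm r\pmod p$ give a basis of $L(c_{p,2},\Delta_{r,1})$. In particular, $L(-22/5,0)$ has a basis of monomials in the modes with $n\equiv\pm2\pmod5$, and $L(-22/5,-1/5)$ has one in the modes with $n\equiv\pm1\pmod5$.
\end{corollary}

The residue classes can be read off from the commutation relations. By (\ref{ch}), the scalar by which $L(n)\cdot pL(-n)$ acts on $v$ is
$$p\Big(2n\Delta_{r,s}+\frac{n^3-n}{12}c_{p,p'}\Big)\equiv\frac{p'}2\,n(r^2-n^2)\pmod p .$$
This is a unit exactly when $n\not\equiv0,\pm r$. For $p=5$ we have $n^2\equiv\left(\frac n5\right)$. Thus the Legendre symbol in (\ref{ram}) records which of the two Lee--Yang modules has $L(-n)$ among its free generators.

\section{Divided powers and differential operators}

Let $\mathbb F$ be an algebraic closure of $\mathbb F_p$, let $\OO$ be its ring of Witt vectors, and let $K=\OO[1/p]$. Thus $\OO$ is a complete discrete valuation ring of characteristic zero with $\OO/p\OO=\mathbb F$. Our Verma modules and their irreducible quotients are defined over $\mathbb Q$, so we may work over $K$ instead of $\mathbb C$.

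Given countably many variables $X_i$, let $\Gamma\subset K[X]$ be the $\OO$--span of the \emph{divided monomials} $X^{(\alpha)}=\prod_iX_i^{\alpha_i}/\alpha_i!$. Let $\Gh$ be its $p$-adic completion and put $\Gb=\Gamma/p\Gamma$. The \emph{degree} of $X^{(\alpha)}$ is $|\alpha|=\sum\alpha_i$. Put
$$D_i=p\,\partial/\partial X_i,\qquad D^{(\beta)}=\frac{p^{|\beta|}}{\beta!}\,\partial^\beta .$$
Since $p$ is odd, $v_p(\beta!)\leq(|\beta|-1)/2$ for $\beta\neq0$. Hence
\begin{equation}\label{leg}
p^{|\beta|}/\beta!\in p\OO\ \mbox{ if }|\beta|\geq1,\qquad p^{|\beta|}/\beta!\in p^2\OO\ \mbox{ if }|\beta|\geq2 .
\end{equation}

Let $\DD$ be the set of all sums, possibly infinite,
$$a=\sum_\beta P_\beta D^{(\beta)},\qquad P_\beta\in\Gh .$$
Modulo any power of $p$, an element of $\Gh$ is a polynomial. So $a$ acts on $\Gh$, and this action determines the $P_\beta$. By (\ref{leg}), $a$ acts on $\Gb$ as multiplication by
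$$\sigma(a)=P_0\bmod p=a(1)\bmod p .$$

Besides composition, $\DD$ has a commutative product $a\cdot b$, in which the $D_i$ are treated as independent variables. The Leibniz rule gives
\begin{equation}\label{comp}
a\circ b=\sum_\gamma\frac{p^{|\gamma|}}{\gamma!}\,(\partial_D^\gamma a)\cdot(\partial_X^\gamma b),
\end{equation}
where the coefficient of each $D^{(\beta)}$ converges $p$-adically. Thus $\DD$ is closed under composition and $\sigma$ is a homomorphism. Let $\DD_+$ consist of those $a$ for which $\sigma(a)$ has no constant term. We write $a^{(m)}=a^{\circ m}/m!$.

\begin{lemma}\label{pd}
If $a\in\DD_+$, then $a^{(m)}\in\DD$ and $\sigma(a^{(m)})=\sigma(a)^{(m)}$ for all $m\geq0$. The same holds coefficientwise for power series in one variable with coefficients in $\DD_+$.
\end{lemma}

Here $\sigma(a)^{(m)}$ is the usual divided power in $\Gb$, namely the class of $P^m/m!$ for any lift $P\in\Gamma$ of $\sigma(a)$.

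\begin{proof}
Put $B(a,b)=\sum_i\partial_{D_i}a\cdot\partial_{X_i}b$. By (\ref{leg}) and (\ref{comp}), $a\circ b\equiv a\cdot b+pB(a,b)$ modulo $p^2\DD$. Induction on $m\geq2$ gives
$$a^{\circ m}\equiv a^{\cdot m}+p\binom m2\,a^{\cdot(m-2)}\cdot B(a,a)\pmod{p^2\DD}.$$
As $p$ is odd, it follows that $a^{\circ p}\equiv a^{\cdot p}$ modulo $p^2\DD$.

For the commutative product, the $p$-th power of any nonconstant divided monomial in the $X_i$ and $D_i$ is divisible by $p$. Hence $\delta(a)=a^{\cdot p}/p$ maps $\DD_+$ to itself. Also, $\delta(a)$ modulo $p$ depends only on $a$ modulo $p$. By the congruence above, $\delta_\circ(a)=a^{\circ p}/p$ preserves $\DD_+$ too, and $\delta_\circ^i(a)\equiv\delta^i(a)$ modulo $p$ for all $i$.

Write $m=\sum m_ip^i$ with $0\leq m_i<p$. Since $v_p(m!)=\sum m_i(p^i-1)/(p-1)$, we have
$$a^{(m)}=\frac{p^{v_p(m!)}}{m!}\prod_i\delta_\circ^i(a)^{\circ m_i},$$
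and the scalar in front is a unit. The same formula holds for the commutative product. Therefore $a^{(m)}$ lies in $\DD$ and is congruent to $a^{\cdot m}/m!$ modulo $p$. Setting all $D_i=0$ gives the formula for $\sigma$.

For a power series, truncate it to a polynomial, evaluate at sufficiently many elements of $\OO$ with distinct residues, and interpolate.
\end{proof}

\section{Verma modules modulo $p$}

Let $\mathfrak a=\mathfrak n\oplus\mathfrak b$ be a Lie algebra over $\OO$, where the subalgebras $\mathfrak n$ and $\mathfrak b$ are free $\OO$--modules. Let $\psi:\mathfrak b\to p^{-1}\OO$ be a character, and let $M$ be the module over $K$ induced from $\psi$, with generator $v$. Fix an ordered basis $\{x_i\}$ of $\mathfrak n$. We identify $M$ with $K[X]$ by
\begin{equation}\label{ident}
\prod_i(px_i)^{\alpha_i}\,v\longleftrightarrow X^\alpha ,
\end{equation}
the product being taken in the chosen order. This applies to $M(c_{p,p'},\Delta_{r,s})$, because $pc_{p,p'}$, $p\Delta_{r,s}$ and $(m^3-m)/12$ all lie in $\OO$.

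\begin{lemma}\label{verma}
For $x\in\mathfrak a$, the operator $px$ on $M$ has the form $\sum_\beta\ell_\beta D^{(\beta)}$, where each $\ell_\beta\in\Gamma$ has degree at most one. In particular $px\in\DD$.
\end{lemma}
\begin{proof}
Extend $\{x_i\}$ to an ordered basis of $\mathfrak a$ by placing a basis of $\mathfrak b$ last. The PBW basis identifies $U(\mathfrak a)$ with the symmetric algebra $S(\mathfrak a)$ as a coalgebra, and left multiplication by $x$ is a coderivation. In characteristic zero, a coderivation of $S(\mathfrak a)$ is determined by its projection to $\mathfrak a$. So left multiplication by $x$ is the map
$$x^\alpha\longmapsto\sum_\beta\binom\alpha\beta\,d_\beta\cdot x^{\alpha-\beta}.$$
Here the product is taken in $S(\mathfrak a)$, and $d_\beta\in\mathfrak a$ is the linear part of the PBW expansion of $xx^\beta$. Write $d_\beta=\sum_it_{\beta,i}x_i+b_\beta$ with $t_{\beta,i}\in\OO$ and $b_\beta\in\mathfrak b$. Applying the formula to $v$ and using (\ref{ident}), we obtain the claim with $\ell_\beta=\sum_it_{\beta,i}X_i+p\psi(b_\beta)$.
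\end{proof}

From now on $M$ is a Verma module for the Virasoro algebra or for $\slh$. It is graded by finite-dimensional weight spaces. Let $N$ be its maximal submodule and let $\bar N$ be the image of $N\cap\Gamma$ in $\Gb$. Define $I(M)\subset\Gb$ to be the span of the components of lowest degree of the nonzero elements of $\bar N$.

\begin{lemma}\label{initial}
{\rm(a)} $I(M)$ is an ideal, and $\Gb/I(M)$ has the same graded dimension as $M/N$.

{\rm(b)} If a set of divided monomials spans $\Gb/I(M)$, then the corresponding PBW monomials span $M/N$.

{\rm(c)} Suppose that the variables are divided into two classes, called free and resonant, so that $\Gb=\Gb_{\rm free}\otimes\Gb_{\rm res}$. Suppose that for each free variable $X_i$ there is $x_i^+\in\mathfrak a$ with $x_i^+v=0$, such that the constant term of $x_i^+X_j$ is a unit for $j=i$ and is zero for $j\neq i$. Then
$$I(M)=\Gb_{\rm free}\otimes J,\qquad\mbox{where }J=I(M)\cap\Gb_{\rm res}.$$
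\end{lemma}
\begin{proof}
By Lemmas \ref{pd} and \ref{verma}, the operator $(px_i)^{(m)}$ preserves $N\cap\Gamma$ and acts on $\Gb$ as multiplication by $X_i^{(m)}$. So $\bar N$ is an ideal, and hence so is $I(M)$. The module $\Gamma/(N\cap\Gamma)$ is a lattice in $M/N$ with reduction $\Gb/\bar N$. Moreover, $\Gb/I(M)$ is the associated graded space of $\Gb/\bar N$ for the decreasing filtration by degree, which is finite on each weight space. This proves (a), and (b) follows from Nakayama's lemma.

For (c), apply Lemma \ref{verma} to $x_i^+$. We have $\ell_0=0$. By (\ref{leg}), $x_i^+$ preserves $\Gamma$ and acts on $\Gb$ as $\sum_j(x_i^+X_j)\,\partial_j$. This operator is a nonzero multiple of $\partial_i$ plus an operator that preserves the degree. It preserves $\bar N$, so $\partial_i$ preserves $I(M)$.

Now let $P=\sum_\alpha X^{(\alpha)}P_\alpha\in I(M)$, where $\alpha$ is supported on the free variables and $P_\alpha\in\Gb_{\rm res}$. Choose a nonzero term with $|\alpha|$ maximal. Then $P_\alpha=\partial^\alpha P\in J$. Subtract $X^{(\alpha)}P_\alpha$ and repeat.
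\end{proof}

\section{Admissible modules for $\slh$}

Let $e,h,f$ be the usual basis of $\mathfrak{sl}_2$, with $(e,f)=1$ and $(h,h)=2$. Write $x(z)=\sum x(n)z^{-n-1}$. We consider the level and the highest $h(0)$--eigenvalue
\begin{equation}\label{level}
k=\frac{p'}p-2,\qquad\lambda=s-1-\frac{rp'}p .
\end{equation}
In this section $r=0$ is allowed, so $0\leq r\leq p-1$. Let $M_k(\lambda)$ be the Verma module and let $L_k(\lambda)$ be its irreducible quotient. The choice $(r,s)=(0,1)$ gives the simple affine vertex operator algebra $L_k(0)$. We need two known results.

\begin{enumerate}
\item[(KW)] \cite{KW} Let $\delta=\alpha_0+\alpha_1$, $\beta_0=(p-r)\delta-\alpha_1$ and $\beta_1=r\delta+\alpha_1$. Then
$${\rm ch}\,L_k(\lambda)=\Theta(e^{-\beta_0},e^{-\beta_1})\;{\rm ch}\,M_k(\lambda).$$
\item[(AM)] \cite{AM} Each $L_k(\lambda)$ is an $L_k(0)$--module, and every highest weight $\slh$--module that is an $L_k(0)$--module is irreducible.
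\end{enumerate}

Since $pk$ and $p\lambda$ lie in $\OO$, Section 5 applies to $M_k(\lambda)$, with any order on the negative root vectors. The variables are
$$E_n=pe(-n),\quad H_n=ph(-n)\quad(n\geq1),\qquad F_n=pf(-n)\quad(n\geq0).$$
We declare the variables
$$A_j=E_{pj-r},\quad B_j=H_{pj}\quad(j\geq1),\qquad C_j=F_{pj+r}\quad(j\geq0)$$
to be resonant and all the others to be free. With $\xi=e^{-\beta_0}$ and $\eta=e^{-\beta_1}$, the resonant variables have the weights assigned to them in Section 2.

\begin{lemma}\label{first}
We have $I(M_k(\lambda))=\Gb_{\rm free}\otimes J$, where $\Gb_{\rm res}/J$ has graded dimension $\chi(\xi,\eta)$. Moreover,
$$C_0^{(m)}\in J\ \mbox{ for }m\geq s,\qquad A_1^{(m)}\in J\ \mbox{ for }m\geq p'-s .$$
\end{lemma}
\begin{proof}
Modulo $p$ we have
\begin{align*}
e(n)F_n&=p(nk+\lambda)\equiv p'(n-r),\\
f(n)E_n&=p(nk-\lambda)\equiv p'(n+r),\\
h(n)H_n&=2npk\equiv2p'n .
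\end{align*}
These scalars are units for the free variables. The other constant terms in Lemma \ref{initial}(c) vanish for reasons of weight. This gives the factorization, and the graded dimension follows from (KW) and Lemma \ref{initial}(a).

The subspaces of $\Gb_{\rm res}$ of weights $\eta^m$ and $\xi^m$ are spanned by $C_0^{(m)}$ and $A_1^{(m)}$. The last assertion now follows from
$$\chi(0,\eta)=\frac{1-\eta^s}{1-\eta},\qquad\chi(\xi,0)=\frac{1-\xi^{p'-s}}{1-\xi}.$$
\end{proof}

Next we use vertex operators to turn the relations $A_1^{(m)}$ of the vacuum module into two-parameter families of relations in every $L_k(\lambda)$. With the convention $A_0=B_0=0$, put
$$R(y,t)=\sum_{j\geq0}(A_j+yB_j-y^2C_j)\,t^j .$$

\begin{lemma}\label{second}
For every $m\geq p'-1$, all coefficients of $R(y,t)^{(m)}$ belong to $J$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{first} to $M_k(0)$, with $f(0)$ last in the PBW order. We obtain a vector in the maximal submodule of $M_k(0)$ which lies in $\Gamma$ and whose reduction is
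\begin{equation}\label{phi}
E_p^{(m)}+\mbox{terms of degree greater than }m .
\end{equation}
Let $\Phi$ be its image in the universal affine vertex algebra $V^k$; this amounts to deleting the monomials that contain $F_0$. Then $\Phi$ lies in the kernel of $V^k\to L_k(0)$.

Now return to $M_k(\lambda)$ and apply the spectral flow
$$e'(n)=e(n+r),\qquad f'(n)=f(n-r),\qquad h'(n)=h(n)+rk\,\delta_{n,0}.$$
Fix $y\in\OO$. For $x\in\mathfrak{sl}_2(\OO)$ put $\tilde x(z)=(\exp(-y\,{\rm ad}f)x)'(z)$. In particular,
$$\tilde e(z)=e'(z)+yh'(z)-y^2f'(z).$$
The currents $\tilde x(z)$ define a $V^k$--module structure $\tilde Y$ on $M_k(\lambda)$. Twisting by spectral flow \cite{Li}, or by an automorphism of $\mathfrak{sl}_2$, takes $L_k(0)$--modules to $L_k(0)$--modules. By (AM), all coefficients of $\tilde Y(\Phi,z)v$ therefore lie in the maximal submodule $N$ of $M_k(\lambda)$.

We compute these coefficients modulo $p$. On $v$, the operator $ph'(0)$ acts by
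$$p(\lambda+rk)=p(s-1-2r)\equiv0 .$$
Hence every $p\tilde x(n)$ lies in $\DD_+$, and $\sigma(p\tilde x(n))$ is a linear form in the variables. Let $\bar x(z)=\sigma(p\tilde x(z))\in\Gb((z))$. Write $\partial^{[l]}=\partial_z^l/l!$. Let $a_+(z)$ and $a_-(z)$ be the parts of $\partial^{[n-1]}p\tilde x(z)$ with nonnegative and with negative powers of $z$. For $u\in V^k$ and $n\geq1$ we have
$$\tilde Y(px(-n)u,z)=a_+(z)\tilde Y(u,z)+\tilde Y(u,z)a_-(z).$$
Left and right multiplications commute, so
$$\tilde Y\big((px(-n))^{(l)}u,z\big)=\sum_{i+j=l}a_+(z)^{(i)}\,\tilde Y(u,z)\,a_-(z)^{(j)} .$$
By Lemma \ref{pd} and induction on the number of factors, $\tilde Y(\Phi,z)v$ lies in $\Gamma((z))$. Its reduction is obtained from the reduction of $\Phi$ by the substitution
$$(px(-n))^{(l)}\longmapsto\big(\partial^{[n-1]}\bar x(z)\big)^{(l)} .$$
This substitution preserves the degree. By (\ref{phi}), every coefficient of $(\partial^{[p-1]}\bar e(z))^{(m)}$ thus lies in $I(M_k(\lambda))$.

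For any integer $n$, the binomial coefficient $\binom{n-1}{p-1}$ is congruent to $1$ if $p\mid n$ and to $0$ otherwise. Hence
$$\partial^{[p-1]}\bar e(z)=\sum_{j\in\mathbb Z}\sigma(p\tilde e(-pj))\,z^{pj-p}=z^{-p}R(y,z^p).$$
The residue of $y$ ranges over the infinite field $\mathbb F$, so we may also extract the coefficients of the powers of $y$.
\end{proof}

\begin{theorem}\label{affine}
The standard divided monomials form a basis of $\Gb_{\rm res}/J$. Consequently, $L_k(\lambda)$ has a basis consisting of the ordered PBW monomials whose part in
$$e(-(pj-r)),\qquad h(-pj),\qquad f(-(pj+r))$$
is standard, the exponents of all other negative root vectors being arbitrary.
\end{theorem}
\begin{proof}
Attach to each resonant variable a point $(\theta,\epsilon)$ of the plane:
$$A_j\mapsto(j-\tfrac12,1),\qquad B_j\mapsto(j,0),\qquad C_j\mapsto(j+\tfrac12,-1).$$
Define the \emph{cost} of a monomial to be the sum of $\theta^2$ over its factors, counted with multiplicity. A coefficient of $R(y,t)^{(m)}$ is a sum, with coefficients $\pm1$, of all divided monomials of degree $m$ with given values of $\sum\theta$ and $\sum\epsilon$.

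Fix $j\geq1$ and put $\phi=\theta-j$. Each of the four functions
$$\phi^2-\frac\epsilon4,\qquad\phi^2+\frac\epsilon4,\qquad\phi\Big(\phi-\frac12\Big),\qquad\phi\Big(\phi+\frac12\Big)$$
is nonnegative on all the variables and vanishes exactly on the corresponding triangle in (\ref{tri}). Each differs from $\theta^2$ by an affine function of $(\theta,\epsilon)$. Also, the three points of a triangle are affinely independent. It follows that a monomial supported on a triangle has strictly smaller cost than every other monomial in the same coefficient of $R(y,t)^{(m)}$.

Let $Q$ be a divided monomial that is not standard. If its degree in $C_0$ or $A_1$ is too large, then $Q\in J$ by Lemma \ref{first}. Otherwise $Q=Q'Q''$, where $Q'$ is supported on a triangle and has degree $m\geq p'-1$, and $Q''$ involves no variable of that triangle. No binomial coefficient arises in this product, because the supports are disjoint. Multiply the coefficient of $R(y,t)^{(m)}$ containing $Q'$ by $Q''$. By Lemma \ref{second}, this expresses $Q$ modulo $J$ through monomials of the same weight and larger cost.

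There are only finitely many monomials of each weight, so the standard ones span $\Gb_{\rm res}/J$. They form a basis by Theorem \ref{mp} and Lemma \ref{first}. The statement about $L_k(\lambda)$ follows from Lemma \ref{initial}.
\end{proof}

\section{The general case}

We now assume $1\leq r\leq p-1$. Put $M=M(c_{p,p'},\Delta_{r,s})$, let $N$ be its maximal submodule, and identify $M$ with $K[X_1,X_2,\dots]$, where $X_n=pL(-n)$. We write $\Gamma_{\rm Vir}\subset M$ and $\Gamma_{\rm aff}\subset M_k(\lambda)$ for the lattices of divided monomials.

We recall the inverse Hamiltonian reduction. Take a two-dimensional space with basis $\bb,\cc$ and form
$$\langle\bb,\bb\rangle=\langle\cc,\cc\rangle=0,\qquad\langle\bb,\cc\rangle=1 .$$
Let $\Pi$ be the lattice type vertex algebra generated by the Heisenberg fields $\bb(z),\cc(z)$ and the fields $e^{\pm\cc}(z)$. Put $\mu=\bb+\frac k4\cc$ and $\nu=\bb-\frac k4\cc$. In the notation of \cite{Ad}, $\Pi=\Pi(0)$ and $\bb=d/2$.

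\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.1]{Ad}}]\label{adam}
Let $\omega$ be the conformal vector of $L(c_{p,p'},0)$. The formulas
$$e\mapsto e^{\cc},\qquad h\mapsto2\mu(-1){\bf 1},\qquad f\mapsto\big((k+2)\omega-\nu(-1)^2-(k+1)\nu(-2)\big)e^{-\cc}$$
define a homomorphism $L_k(0)\to L(c_{p,p'},0)\otimes\Pi$. The same formulas define a homomorphism when the two simple vertex algebras are replaced by the universal ones.
\end{theorem}

\begin{lemma}\label{transfer}
There is a linear map $\pi:M_k(\lambda)\to M$ with the following properties.

{\rm(a)} It takes the maximal submodule of $M_k(\lambda)$ into $N$.

{\rm(b)} It takes $\Gamma_{\rm aff}$ into $\Gamma_{\rm Vir}$. Its reduction $\bar\pi$ is the homomorphism of divided power algebras given by $F_0\mapsto0$ and
\begin{equation}\label{subst}
E_n\mapsto p'X_n,\qquad H_n\mapsto-2ap'X_n,\qquad F_n\mapsto-a^2p'X_n\qquad(n\geq1),
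\end{equation}
where $a=-1/(p\lambda)$ is a unit of $\OO$.
\end{lemma}
\begin{proof}
The number $a$ is a unit because $p\lambda\equiv-rp'$ modulo $p$. We construct $\pi$ in four steps.

\emph{Step 1: a Fock module.} Let
$$\mathcal F=K[S^{\pm1}]\otimes K[\bb(-n),\cc(-n):n\geq1]$$
be the weight $\Pi$--module on which $\cc(0)=-1$ and $\mu(0)=S\partial_S-\lambda/2$, where $S$ is the shift by $\cc$ (see \cite[Section 4]{Ad}). Introduce variables $U_n$ $(n\geq0)$ and $V_n$ $(n\geq1)$ by
$$S=1+U_0,\qquad1+\sum_{n\geq1}U_nz^n=\exp\Big(\sum_{n\geq1}\frac{\cc(-n)}nz^n\Big),\qquad V_n=p\,\bb(-n).$$
Let $\Gh$ and $\DD$ now refer to the full set of variables $X,U,V$. The series $S^{-1}=\sum_j(-1)^jj!\,U_0^{(j)}$ converges in $\Gh$, so $M\otimes\mathcal F\subset K\otimes\Gh$.

For $n\geq1$, the element $\cc(-n)$ is a polynomial in $U_1,\dots,U_n$ with integer coefficients and no constant term, and
$$\cc(n)=nD_{V_n},\qquad p\,\bb(n)=D_{U_n}+\sum_{j\geq1}U_jD_{U_{n+j}} .$$
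In addition, $p\,\bb(0)=SD_{U_0}+p(k/4-\lambda/2)$ and
$$e^{\pm\cc}(z)=S^{\pm1}z^{\mp1}\Big(1+\sum_{n\geq1}U_nz^n\Big)^{\pm1}\exp\Big(\mp\sum_{n\geq1}z^{-n}D_{V_n}\Big).$$
Thus the modes of $p\mu(z)$, $p\nu(z)$ and $e^{\pm\cc}(z)$ lie in $\DD$. So do the modes of $pL(z)$, by Lemma \ref{verma}.

The same is then true for normally ordered products of these fields and their derivatives. Indeed, give $X_n,U_n,V_n$ the weight $n$. A mode of such a product is a sum of elements of $\DD$, almost all of which kill the vectors of weight below any given bound. So only finitely many summands contribute to the coefficient of each $D^{(\beta)}$.

\emph{Step 2: a highest weight vector.} Precompose the homomorphism of Theorem \ref{adam} with the automorphism $e\mapsto pf$, $h\mapsto-h$, $f\mapsto p^{-1}e$. We obtain an action of $\slh$ of level $k$ on $M\otimes\mathcal F$, given by
\begin{align*}
pf(z)&=e^{\cc}(z),\qquad ph(z)=-2p\mu(z),\\
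pe(z)&=\ :\!\Big(p'\,pL(z)-(p\nu(z))^2-(p'-p)\,\partial_z(p\nu(z))\Big)e^{-\cc}(z)\!:\ .
\end{align*}
By Step 1, the modes of these three fields lie in $\DD$.

The vector $1=v\otimes1$ is killed by the positive modes and has $h(0)$--eigenvalue $\lambda$. Its $\nu(0)$--eigenvalue is $\nu_0=(k-\lambda)/2$. Hence $e(0)1$ equals $pS^{-1}$ times
$$(k+2)\Delta_{r,s}-\nu_0^2+(k+1)\nu_0=(k+2)\Delta_{r,s}+\frac{(k+1)^2-(\lambda+1)^2}4 .$$
This vanishes by (\ref{ch}) and (\ref{level}). So $1$ is a highest weight vector of weight $\lambda$.

Let $\varepsilon:M\otimes\mathcal F\to M$ be evaluation at $U=V=0$. The formulas above give
\begin{equation}\label{ev}
\begin{gathered}
\varepsilon(pf(z)1)=z^{-1},\qquad\varepsilon(ph(z)1)=p\lambda z^{-1},\\
\varepsilon(pe(z)1)=p'\sum_{n\geq1}X_nz^{n-1}.
\end{gathered}
\end{equation}

\emph{Step 3: integrality.} The operator $pf(0)$ is not in $\DD_+$. To correct this, twist the action by $\exp(a\,{\rm ad}\,e)$, that is, use the currents
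$$e^*=e,\qquad h^*=h-2ae,\qquad f^*=f+ah-a^2e .$$
The vector $1$ is still a highest weight vector of weight $\lambda$. Let $\varphi:M_k(\lambda)\to M\otimes\mathcal F$ be the resulting homomorphism for the twisted action, and put $\pi=\varepsilon\circ\varphi$.

By (\ref{ev}), the vectors $\varepsilon(px^*(-n)1)$ for $x=e,h,f$ and $n\geq1$ are the right-hand sides in (\ref{subst}). Also $\varepsilon(pf^*(0)1)=1+ap\lambda=0$. In particular, the operators corresponding to $E_n$, $H_n$ and $F_n$ all lie in $\DD_+$. By Lemma \ref{pd}, $\varphi$ takes a divided monomial to an element of $\Gh$ whose reduction is the product of the corresponding divided powers of their images under $\sigma$. Evaluation at $U=V=0$ commutes with products and divided powers. This proves (b).

\emph{Step 4: the maximal submodule.} By Theorem \ref{adam}, $(M/N)\otimes\mathcal F$ is an $L_k(0)$--module, and it remains one after our two twists. By (AM), its submodule generated by $1$ is irreducible. Therefore $\varphi$ takes the maximal submodule of $M_k(\lambda)$ into $N\otimes\mathcal F$. This proves (a).
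\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\bar\pi$ preserves the degree. By Lemma \ref{transfer}, it therefore takes $I(M_k(\lambda))$ into $I(M)$. In particular $\bar\pi(J)\subset I(M)$.

The classes $0,r,-r$ are distinct modulo $p$, and the scalars in (\ref{subst}) are units. So $\bar\pi$ maps $\Gb_{\rm res}$ isomorphically onto the divided power algebra in the $X_n$ with $n\equiv0,\pm r\pmod p$. Up to nonzero scalars, it acts on divided monomials by the correspondence (\ref{corr}).

By Theorem \ref{affine}, every divided monomial in these $X_n$ is congruent modulo $I(M)$ to a linear combination of those satisfying (\ref{init}) and (\ref{diff}). Since $I(M)$ is an ideal, we may multiply these congruences by divided monomials in the remaining variables. Thus the divided monomials satisfying (\ref{init}) and (\ref{diff}) span $\Gb_{\rm Vir}/I(M)$. By Lemma \ref{initial}(b), the corresponding PBW monomials span $L(c_{p,p'},\Delta_{r,s})$. By Lemma \ref{count}, they form a basis.
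\end{proof}

\begin{remark}
The proof works for any fixed order of the generators $L(-n)$. It also gives an integral statement. If each monomial is multiplied by $\prod_np^{m_n}/m_n!$, then every PBW monomial is a combination of the basis vectors with $p$-integral rational coefficients.
\end{remark}

\section{Example: the Ising and tricritical Ising models}

Take $p=3$, $p'=4$ and $r=1$. The three Ising modules share the condition
$$m_{3j}+m_{3j\pm1}+m_{3j\pm2}\leq2\qquad(j\geq1).$$
The upper bounds for $(m_1,m_2)$ are $(0,2)$, $(1,1)$ and $(2,0)$ for $\Delta=0$, $\frac1{16}$ and $\frac12$, respectively. For instance, the weight $9$ subspace of $L(\frac12,0)$ has the basis indexed by the partitions
$$(9),\quad(7,2),\quad(6,3),\quad(5,4),\quad(4,3,2).$$
The first relation can be checked by hand. In the variables $X_n=3L(-n)$, the null vector
$$\Big(L(-2)^3+\frac{93}{64}L(-3)^2-\frac{33}8L(-4)L(-2)-\frac{27}{16}L(-6)\Big){\bf 1},$$
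multiplied by $9/2$, becomes
$$X_2^{(3)}+\frac{93}{64}X_3^{(2)}-\frac{33}{16}X_4X_2-\frac{81}{32}X_6\equiv X_2^{(3)}\pmod3 .$$

Our basis differs from that of \cite{AEH}, which is defined by eleven infinite families of forbidden patterns and four exceptional ones. Theirs is adapted to the PBW filtration and describes the singular support. Ours does not have that property, but it has the same form in every model that we treat.

For the tricritical Ising model, $c=\frac7{10}$, take $p=5$ and $p'=4$. In the vacuum module the modes $L(-n)$ with $n\equiv\pm2\pmod5$ occur freely, exactly as in the first product in (\ref{rr}). The other modes satisfy $m_1=0$ and
$$m_{5j}+m_{5j\pm1}+m_{5j\pm4}\leq2\qquad(j\geq1).$$
The first monomial excluded by this inequality is $L(-4)^3{\bf 1}$, at the weight $12$ of the null vector.

\section{Future work}

\noindent(a) Lemma \ref{count} holds for every odd $p$, and we expect that Theorem \ref{main} does too. This would cover all minimal models, since one of the two parameters is always odd. We have not proved it. Primality is used in an essential way in Lemma \ref{first}, where every nonzero residue modulo $p$ has to be a unit.

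\smallskip
\noindent(b) Sections 4 and 5 are not specific to rank one. It is natural to ask whether monomial bases of standard modules in higher rank lift in the same way to admissible modules and to minimal models of $\mathcal W$--algebras.

\end{document}
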